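\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title{Complete Shattering and the Percolation Threshold\\ in the Ising Pure $p$-Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for large $p$, the energy at which the landscape of the Ising pure $p$-spin model on $n$ spins falls apart. Let $E_p=\sqrt{2\ln p/p}$. Below $(1-\epsilon)E_p$, one component under single spin flips contains all but an exponentially small fraction of the super-level set and has diameter close to $n$. Above $(1+\epsilon)E_p$, \emph{every} component has diameter $O(n/\ln p)$, even when jumps of order $n/p$ are allowed. Thus the percolation threshold agrees to leading order with the predicted dynamical transition, and no rare wide clusters survive beyond it. Clustering of the entire super-level set was previously known only above the energy $\sqrt{\ln 2}$; at lower energies, shattering was known only for configurations that are typical for the Gibbs measure. We deduce trapping of Glauber dynamics from every high-energy configuration, and an obstruction to algorithms that are continuous at any scale down to $e^{-n}$. The main tool is a deterministic inequality for paths of arbitrary length and shape, proved by an induction on subcubes.
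\end{abstract}

\section{Introduction}

We locate the percolation threshold of the Ising pure $p$-spin model for large $p$. It is asymptotic to
\[
E_p\triangleq\sqrt{\frac{2\ln p}{p}}.
\]
For $E$ slightly below $E_p$, almost all configurations of energy at least $E$ belong to one cluster, which stretches across the hypercube. For $E$ slightly above $E_p$, all clusters are small. The second statement has no exceptional set: there is not even one long path that stays above the level $E$. We call this \emph{complete shattering}.

The model is defined on $\Sigma_n=\{-1,1\}^n$ by the Hamiltonian
\begin{equation}\label{eq:H}
H(\bs)=n^{-\frac{p+1}{2}}\langle \bJ,\bs^{\otimes p}\rangle,\qquad\text{so that}\qquad
\E\bigl[H(\bs)H(\bs')\bigr]=\frac1n\Bigl(\frac{\langle\bs,\bs'\rangle}{n}\Bigr)^p .
\end{equation}
Here $\bJ\in(\R^n)^{\otimes p}$ has i.i.d.\ standard normal entries. The Gibbs measure is $\mu_\beta(\bs)\propto e^{\beta nH(\bs)}$, and our object of study is the super-level set
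\[
\cS(E)\triangleq\{\bs\in\Sigma_n: H(\bs)\ge E\}.
\]
For large $p$ the maximum of $H$ is close to $\sqrt{2\ln2}$, and for $\beta$ below the static transition $\mu_\beta$ concentrates on energies near $\beta$ \cite{Tal00,GJK}.

Kirkpatrick and Thirumalai \cite{KT87} predicted a dynamical transition inside the replica symmetric phase, beyond which the Gibbs measure breaks into exponentially many clusters. The predicted inverse temperature is $(1+o_p(1))E_p$ \cite{FLPR12,EA24}. In physics this transition is often described as a loss of connectivity of the energy shells; see \cite{BL18}. For spherical models, shattering was established in \cite{BAJ,AMS}, and \cite{AES} derives it from discontinuous replica symmetry breaking.

Two earlier results are closest to ours. Gamarnik, Jagannath and K{\i}z{\i}lda\u{g} \cite[Theorem~2.7]{GJK} proved that the whole of $\cS(E)$ splits into small, separated clusters when $\sqrt{\ln2}<E<\sqrt{2\ln 2}$ and $p$ is large. They deduced shattering of $\mu_\beta$ in the same range. Their argument excludes pairs of points at an intermediate distance, and K{\i}z{\i}lda\u{g} \cite{Kiz} showed that such pairs do exist below $\sqrt{\ln 2}$. El Alaoui \cite{EA24} then proved shattering of $\mu_\beta$ down to $\beta=(1+\epsilon)E_p$, by studying the landscape around a typical sample. His clusters leave out a set of exponentially small Gibbs mass. Thus, between $E_p$ and $\sqrt{\ln2}$, which is almost the entire range on a logarithmic scale, it was not known whether the landscape is disconnected or only looks so from a typical point.

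\subsection{Rare Wide Clusters and Algorithms}

The distinction matters for algorithms, which need not find typical points. In the binary perceptron, typical solutions are isolated, yet there are rare clusters of linear diameter, and efficient algorithms find them \cite{Bal15,ALS22}. For the $p$-spin model, \cite{EA24} shows that a successful Lipschitz algorithm in the shattered phase must land in an exceptional set. It leaves open how the algorithmic threshold compares with the shattering energy.

We show that, to leading order in $p$, there is no such window. Typical shattering, complete shattering and the failure of stable algorithms all occur at $(1+o_p(1))E_p$, and steepest ascent already reaches $(1-o_p(1))E_p$. Our results are asymptotic in $p$. We do not determine the percolation threshold for a fixed $p$.

\subsection{Background on Forbidden Structures}

The value $E_p$ is easy to guess. Consider a path that never flips the same spin twice, and measure its length in units of $n/p$ flips. Its energy is approximately an Ornstein--Uhlenbeck process with correlation $e^{-2|u|}$. Holding this process at the level $E$ for a long time $T$ has probability about $e^{-nE^2T/2}$. There are about $p^{Tn/p}$ coarse-grained paths from a given point. The two exponents balance at $E=E_p$.

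A general path is much harder to exclude. It may be exponentially long, and it may flip spins back and forth. It may also wind around a high peak, where many points are jointly no less likely than the peak alone. One therefore has to decide which finite configuration the first moment method should be applied to.

\paragraph{Overlap gaps, ladders and trees.} The Overlap Gap Property (OGP) of Gamarnik and Sudan \cite{GS17} forbids pairs of solutions at a given distance. Its multi-point versions forbid larger patterns, and its ensemble version \cite{CGPR19} lets the instance vary. Wein \cite{Wein22} and Bresler and Huang \cite{BH22} extract a ``ladder'' of solutions from a path by a first-exit rule. The bound of \cite{BH22} for random $k$-SAT is within a factor $4.911$ of the clustering density. The branching OGP of Huang and Sellke \cite{HS25} gives the exact threshold for Lipschitz algorithms in even spin glasses. It forbids large ultrametric trees, which such algorithms can be made to produce but which a connected set need not contain.

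\paragraph{Our approach.} We use no fixed pattern. We move a subcube along the path, enlarging it when the path leaves and pruning it when some of its coordinates are no longer useful. The forbidden configuration is found inside a subcube and need not lie on the path. Taking closures with respect to a supermodular function minus a multiple of the size is an idea borrowed from Hrushovski's predimension constructions \cite{Hru93}. Below the threshold we use a local argument in the spirit of Bestvina--Brady Morse theory \cite{BB97}.

\paragraph{Paper Organization} Section~\ref{sec:main} contains the statements: the deterministic inequality in Section~\ref{sec:local}, complete shattering in Section~\ref{sec:shatter}, the giant component in Section~\ref{sec:giant}, and the consequences for dynamics and algorithms in Section~\ref{sec:alg}. All proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation} We write $d_H$ for Hamming distance, $|A|$ for cardinality and $[N]=\{1,\dots,N\}$. The point $\bs^i$ is $\bs$ with spin $i$ flipped, and $\bs^{ij}=(\bs^i)^j$. An \emph{$r$-path} is a finite sequence in which consecutive points have Hamming distance at most $r$. The \emph{$r$-components} of a set are its maximal subsets connected by $r$-paths. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. In probabilistic statements $p$ is fixed and $n$ is sufficiently large; w.h.p.\ means with probability tending to one as $n\to\infty$.

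\section{Main Results}\label{sec:main}

\subsection{A Deterministic Inequality for Paths}\label{sec:local}

Fix $N\in\N$ and $\iota>0$, and identify the points of the $N$-dimensional hypercube with subsets of $[N]$. Define the \emph{volume}, distance and kernel
\[
v(A)=\iota|A|,\qquad d(x,y)=v(x\triangle y),\qquad K(x,y)=e^{-2d(x,y)}.
\]
The kernel $K$ is positive definite, being a tensor product of positive definite $2\times2$ matrices. In the application $\iota=p/n$, and $K$ approximates the correlation in \eqref{eq:H} at short distances.

\begin{definition}
A \emph{test} is a real function $a$ on the hypercube, and its \emph{atoms} are the points of its support. It \emph{lives on} $Q\subseteq[N]$ if all its atoms are subsets of $Q$. The \emph{score} of $a$ against a function $h$ is
\[
s_h(a)=2\sum_x a(x)h(x)-\|a\|_K^2,\qquad\text{where}\qquad \|a\|_K^2=\sum_{x,y}a(x)a(y)K(x,y).
\]
\end{definition}

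For $h=H/E_p$, a given small set of nearby atoms carries a test of score $s$ with probability about $p^{-sn/p}$. There are about $p^{un/p}$ sets of volume $u$. So a test is unlikely to exist if its score exceeds the volume of the set on which it lives. The next result produces such a test from any path above the level $1$.

\begin{proposition}\label{prop:local}
Let $\theta>1$ and $1<\lambda<\theta^2$. There is an $\eta\in(0,1]$, and for each $D\ge1$ there is a $k\in\N$, such that the following holds for all $N$, $\iota$ and $h$. Suppose that $x_0=\varnothing,x_1,\dots,x_T$ satisfy
\[
h(x_t)\ge\theta\ \text{ for all }t,\qquad d(x_{t-1},x_t)\le\eta/2\ \text{ for all }t\ge1,\qquad v(x_T)\ge D+1.
\]
Then there is a set $R$ with $v(R)\le D+1$ and a test $a$ living on $R$, with at most $k$ atoms, such that $s_h(a)\ge\lambda D$.
\end{proposition}

Nothing is assumed about $h$ off the path, and $k$ does not depend on $T$. The proof is in Section~\ref{sec:pf-local}.

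\paragraph{Proof Sketch for Proposition~\ref{prop:local}} Let $\Psi(Q)$ be the best score of a test living on $Q$, minus $\lambda v(Q)$. Up to a small error, $\Psi$ is supermodular. A step to a point above the level $\theta$ that uses new coordinates raises $\Psi-h^2/2$. A step that flips old coordinates may raise $h$ without raising $\Psi$, so an induction that tracks only the current point fails. We track all points of a subcube $Q$ instead. We maintain that each $z\subseteq Q$ has a \emph{witness} $R\supseteq z$, essentially inside $Q$, with $\Psi(R)\ge\max\{h(z),\theta\}^2/2$. Moves inside $Q$ are then free. Before each move out of $Q$ we prune $Q$ to a near-maximizer of $\Psi$, and supermodularity lets us prune the witnesses with it. To stop errors from accumulating, a witness is changed only when the change brings a definite gain.

\subsection{Complete Shattering Above $E_p$}\label{sec:shatter}

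Our main result is the following.

\begin{theorem}\label{thm:main}
For any $\gamma>1$ and $\epsilon>0$ there exist $\eta,c>0$ and $P\in\N$ such that the following holds for every $p\ge P$. With probability at least $1-e^{-cn}$, every $(\eta n/p)$-component of $\cS(\gamma E_p)$ has diameter at most
\[
\frac{(1+\epsilon)\ln2}{(\gamma^2-1)\ln p}\;n .
\]
\end{theorem}

The bound passes to all higher levels, since those are subsets of $\cS(\gamma E_p)$. Its constant is the one suggested by the count of monotone paths in the introduction; we do not prove a matching lower bound for that constant.

\begin{corollary}\label{cor:clusters}
For any $\gamma>1$ and $\epsilon\in(0,1)$ there exist $\eta,C>0$ and $P\in\N$ such that the following holds w.h.p.\ for every $p\ge P$. For all $E\in[\gamma E_p,(1-\epsilon)\sqrt{2\ln2}]$, the set $\cS(E)$ has a partition into at least $2^{\epsilon n/2}$ clusters such that:
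\begin{itemize}
\item[(a)] each cluster has diameter at most $Cn/\ln p$;
\item[(b)] distinct clusters are at distance more than $\eta n/p$;
\item[(c)] each cluster has at most $2^{-\epsilon n/2}|\cS(E)|$ points.
\end{itemize}
\end{corollary}

In \cite{GJK} the separation exceeds the diameter, because of the overlap gap for pairs. Our clusters do not have this extra property.

\paragraph{Proof Sketch for Theorem~\ref{thm:main}} One test from Proposition~\ref{prop:local} cannot pay for the $2^n$ choices of a starting point, so we need order $p/\ln p$ of them. After finding a test we subtract its effect from $h$, and restart at the last time the path is near it. Restarting far from all earlier tests would cost too much entropy. We therefore group the tests into dyadic blocks and move far away only when a large block is completed. The average cost of a restart is then $O(\ln D)$, against a gain of order $D$. A first moment bound finishes the proof; see Sections~\ref{sec:pf-chain} and~\ref{sec:pf-main}.

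\subsection{A Giant Component Below $E_p$}\label{sec:giant}

The threshold in Theorem~\ref{thm:main} is optimal, in a strong sense.

\begin{theorem}\label{thm:giant}
For any $\gamma\in(0,1)$ there exists $P\in\N$ such that for every $p\ge P$ there is a $c>0$ with the following property. Fix $E\in[0,\gamma E_p]$. With probability at least $1-e^{-cn}$, the set $\cS(E)$ has a $1$-component $\mathcal G$ with
\[
|\mathcal G|\ge(1-e^{-cn})\,|\cS(E)|\qquad\text{and}\qquad {\rm diam}(\mathcal G)\ge(1-p^{-1/2})\,n.
\]
\end{theorem}

Let $E_{\rm perc}(p)$ be the supremum of those $E$ for which, with probability not tending to zero, $\cS(E)$ contains a $1$-path whose endpoints are at distance at least $n/2$. Theorems~\ref{thm:main} and~\ref{thm:giant} give
\[
E_{\rm perc}(p)=(1+o_p(1))\sqrt{\frac{2\ln p}{p}}.
\]
The same holds if $1/2$ is replaced by any constant in $(0,1)$, or if jumps of size $o(n)$ are allowed.

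\paragraph{Proof Sketch for Theorem~\ref{thm:giant}} Outside a very sparse set, a point below the level $E$ has linearly many steeply ascending flips. One of them lets a path bypass the point at a higher energy. Repeating this lifts a geodesic into $\cS(E)$ while moving it only slightly. The proof, in Section~\ref{sec:pf-giant}, also shows that steepest ascent from a fixed point reaches $\cS(E)$ w.h.p.

\subsection{Consequences for Dynamics and Algorithms}\label{sec:alg}

Since Theorem~\ref{thm:main} has no exceptional set, it gives an Arrhenius lower bound on the escape time from \emph{every} configuration. For lower bounds on the mixing time itself, see \cite{KW26}.

\begin{corollary}\label{cor:trap}
Fix $\beta,\epsilon>0$ and let $p$ be sufficiently large. The following holds w.h.p. If $(X_t)_{t\ge0}$ is a discrete-time Markov chain that is reversible for $\mu_\beta$ and flips at most one spin per step, then for all $\bs\in\Sigma_n$,
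\[
\PP\Bigl[d_H(X_t,\bs)>\epsilon n\text{ for some }t\le e^{n(\beta H(\bs)-\epsilon)}\ \Big|\ X_0=\bs\Bigr]\le e^{-\epsilon n/2}.
\]
\end{corollary}

Complete shattering also has an ensemble version. Let $(\bJ_t)_{t\ge0}$ be the stationary Ornstein--Uhlenbeck process whose entries are independent with covariance $e^{-|t-t'|}$, and let $H_t$ be the Hamiltonian of $\bJ_t$.

\begin{theorem}\label{thm:alg}
For any $\gamma>1$ there exist $\eta>0$ and $P\in\N$ such that for every $p\ge P$ there is a $c>0$ with the following property. For all large $n$, all measurable $\cA:(\R^n)^{\otimes p}\to\Sigma_n$ and all $t\in[e^{-n},\eta]$,
\[
\PP\Bigl[H_0(\cA(\bJ_0))\ge\gamma E_p,\ \ H_t(\cA(\bJ_t))\ge\gamma E_p,\ \ d_H\bigl(\cA(\bJ_0),\cA(\bJ_t)\bigr)\le\eta n/p\Bigr]\le e^{-cnt}.
\]
\end{theorem}

\paragraph{Algorithmic Lower Bounds} Let $q$ be the probability that $\cA$ reaches the energy $\gamma E_p$. The Ornstein--Uhlenbeck semigroup is positive semidefinite, so $\cA$ succeeds on both $\bJ_0$ and $\bJ_t$ with probability at least $q^2$. Hence
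\[
q^2\le \PP\bigl[d_H(\cA(\bJ_0),\cA(\bJ_t))>\eta n/p\bigr]+e^{-cnt}.
\]
An algorithm that is stable w.h.p.\ at some noise level $t$ with $nt\to\infty$ therefore has $q=o(1)$. At finer scales, down to $t=e^{-n}$, it must fail or jump with probability $\Omega(nt)$. Unlike \cite{HS25}, this is sharp only as $p\to\infty$. On the other hand, it requires neither even $p$ nor concentration of overlaps.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary Results}

We use the standard bound $\sum_{i\le s}\binom Ni\le(eN/s)^s$ for $0<s\le N$.

\paragraph{Tests.} Let $\delta_x$ be the indicator of the point $x$, and let $(Ka)(x)=\sum_yK(x,y)a(y)$. Expanding the square gives
\begin{equation}\label{eq:add}
s_h(a+a')=s_h(a)+s_{h-Ka}(a').
\end{equation}
For $Q\subseteq[N]$ and a test $a'$, set
\[
\pi_Qa'=\sum_xa'(x)\,e^{-2v(x\setminus Q)}\,\delta_{x\cap Q}.
\]
If $w\subseteq Q$ then $K(x,w)=e^{-2v(x\setminus Q)}K(x\cap Q,w)$. So $a'-\pi_Qa'$ is $K$-orthogonal to every test $a$ living on $Q$, and for every such $a$,
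\begin{equation}\label{eq:orth}
s_h(a+a'-\pi_Qa')=s_h(a)+s_h(a'-\pi_Qa').
\end{equation}
The same factorization and the Cauchy--Schwarz inequality show that if all atoms of $a$ lie in a subcube $C$, then
\begin{equation}\label{eq:decay}
|(Ka)(x)|\le e^{-2d(x,C)}\|a\|_K.
\end{equation}

\begin{lemma}\label{lem:step}
Let $u,\theta>0$, $\rho=e^{-2u}$, $y\ge\theta$, $x\in\R$ and $\bar x=\max\{x,\theta\}$. Then
\[
\frac{(y-\rho x)^2}{1-\rho^2}\ge\frac{y^2-\bar x^2}{2}+\theta^2\tanh u .
\]
\end{lemma}

\begin{proof}
If $x<\theta$ then $y-\rho x\ge y-\rho\theta\ge0$, so we may assume $x=\bar x$. In that case
\[
\frac{(y-\rho x)^2}{1-\rho^2}-\frac{y^2-x^2}{2}=\frac{(1+\rho^2)(x^2+y^2)-4\rho xy}{2(1-\rho^2)}\ge xy\,\frac{1-\rho}{1+\rho}=xy\tanh u.\qedhere
\]
\end{proof}

\paragraph{A covariance comparison.} To treat Theorems~\ref{thm:main} and~\ref{thm:alg} together, let $m\in\{0,n\}$ and $N=n+m$. Let $\widehat H$ be the centered Gaussian field on $\Sigma_N=\Sigma_n\times\Sigma_m$ with
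\begin{equation}\label{eq:ext}
\E\bigl[\widehat H(\bs,y)\widehat H(\bs',y')\bigr]=\frac1n\Bigl(\frac{\langle\bs,\bs'\rangle}{n}\Bigr)^pe^{-2p\,d_H(y,y')/n}.
\end{equation}
For $m=0$ this is $H$. We identify $\Sigma_N$ with the subsets of $[N]$ and take $\iota=p/n$. The subscript $X$ denotes restriction to a set $X$ of points.

\begin{lemma}\label{lem:cov}
If $X\subseteq\Sigma_N$ lies in a subcube of dimension at most $\alpha n$, where $\alpha<1$, then
\[
{\rm Cov}(\widehat H_X)\preceq \frac{K_X}{(1-\alpha)n}.
\]
\end{lemma}

\begin{proof}
Let $U\subseteq[n]$ be the set of free spin coordinates of the subcube. The claim is clear if $U$ is empty. Otherwise, decreasing $\alpha$, we may assume $|U|=\alpha n$. Put $\mathsf R=|U|^{-1}\sum_{i\in U}\bs_i\bs'_i$. On the subcube, $\langle\bs,\bs'\rangle/n=1-\alpha+\alpha\mathsf R$, so
\[
\Bigl(\frac{\langle\bs,\bs'\rangle}{n}\Bigr)^p=\sum_{j}\PP[{\rm Bin}(p,\alpha)=j]\,\mathsf R^j,\qquad e^{-2p\,d_H(\bs,\bs')/n}=\sum_j\PP[{\rm Poi}(p\alpha)=j]\,\mathsf R^j .
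\]
Each kernel $\mathsf R^je^{-2p\,d_H(y,y')/n}$ is positive semidefinite. It thus suffices to bound the ratio of the two probabilities by $1/(1-\alpha)$. The logarithm of this ratio is
\[
\sum_{i<j}\ln(1-i/p)+(p-j)\ln(1-\alpha)+p\alpha,
\]
which is nonpositive for $j=0$. For $1\le j\le p$, put $x=(j-1)/p$. The sum is at most $p\int_0^x\ln(1-u)\,du=-p(1-x)\ln(1-x)-px$. Hence the logarithm is at most
\[
p(1-x)\ln\frac{1-\alpha}{1-x}+p(\alpha-x)-\ln(1-\alpha)\le-\ln(1-\alpha),
\]
where we used $\ln u\le u-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:pf-local}

\paragraph{Parameters.} Let $g=\min\{1,(\theta^2-\lambda)/2\}$ and choose $\eta\in(0,1]$ such that
\begin{equation}\label{eq:eta}
\theta^2\tanh u\ge(\lambda+g)u\qquad\text{for }0\le u\le\eta.
\end{equation}
Given $D\ge1$, define in turn
\[
b=\frac{g\eta}{10},\qquad \kappa=\frac{b}{D+1},\qquad\zeta=\frac{\kappa\eta}{2\lambda},\qquad\varrho=\min\Bigl\{\frac{\kappa\eta}{4},\frac{g\zeta}{3}\Bigr\},\qquad\tau=\frac{\varrho}{\lambda D/\varrho+2},
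\]
and $k=\lceil3^{1+\lambda D/\tau}\rceil$. These satisfy
\begin{equation}\label{eq:par}
b\le\tfrac1{10},\quad\zeta\le\eta,\quad\lambda\zeta\le\tfrac b4,\quad 2\tau\le\varrho\le\tfrac b8,\quad\lambda\zeta+2\varrho\le\kappa\eta,\quad3\varrho\le g\zeta .
\end{equation}
Call a set \emph{small} if its volume is at most $D+1$. Suppose, for a contradiction, that every test with at most $k$ atoms living on a small set has score less than $\lambda D$.

\paragraph{A nearly supermodular function.} For small $Q$, let $F_j(Q)$ be the largest score of a test living on $Q$ with at most $j$ atoms. Define
\[
F(Q)=\max_{1\le j\le k}\bigl(F_j(Q)-\tau\log_3j\bigr),\qquad\Psi(Q)=F(Q)-\lambda v(Q),\qquad\Phi(Q)=\Psi(Q)+\kappa v(Q).
\]
The function $F$ is increasing, $0\le F<\lambda D$, and $F(\varnothing)\ge h(\varnothing)^2$. It follows that $\Psi\le\Phi\le\Psi+b$, that $\Phi<\lambda D$, and that
\begin{equation}\label{eq:vol}
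\Psi(Q)\ge0\quad\Longrightarrow\quad v(Q)<D.
\end{equation}
Any $j$ attaining $F(Q)$ has $\tau\log_3j<\lambda D$, and therefore $3j\le k$. Finally, for a point $z$ put
\[
f(z)=\tfrac12\max\{h(z),\theta\}^2 .
\]

\begin{lemma}\label{lem:two}
\begin{itemize}
\item[(a)] If $Q\cup R$ is small, then
\[
\Psi(R\cap Q)\ge\Psi(R)+\kappa v(R\setminus Q)-\bigl(\Phi(Q\cup R)-\Phi(Q)\bigr)-\tau .
\]
\item[(b)] If $R\cup z$ is small, $h(z)\ge\theta$ and $v(z\setminus R)\le\eta$, then
\[
\Psi(R\cup z)-f(z)\ge\Psi(R)-f(z\cap R)+g\,v(z\setminus R)-\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $v$ is additive, the claim is equivalent to
\[
F(Q\cup R)+F(Q\cap R)\ge F(Q)+F(R)-\tau .
\]
Let $(a,j)$ and $(a',j')$ be tests and indices attaining $F(Q)$ and $F(R)$. By symmetry, assume $j'\le j$. The test $a+a'-\pi_Qa'$ lives on $Q\cup R$ and has at most $3j\le k$ atoms. The test $\pi_Qa'$ lives on $Q\cap R$ and has at most $j'$ atoms. Applying \eqref{eq:orth} to $a$ and to $\pi_Qa'$ shows that the scores of these two tests add up to $s_h(a)+s_h(a')$. The total penalty increases by $\tau$.

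(b) Let $u=v(z\setminus R)$. We may assume $u>0$. Let $(a,j)$ attain $F(R)$. The test $a'=\delta_z-e^{-2u}\delta_{z\cap R}$ is orthogonal to $a$ and has $\|a'\|_K^2=1-e^{-4u}$. For $t\in\R$, the test $a+ta'$ has at most $j+2\le3j$ atoms. Optimizing over $t$ gives
\[
F(R\cup z)\ge F(R)+\frac{\bigl(h(z)-e^{-2u}h(z\cap R)\bigr)^2}{1-e^{-4u}}-\tau .
\]
Now apply Lemma~\ref{lem:step} and \eqref{eq:eta}.
\end{proof}

\paragraph{The invariant.} A \emph{witness} for $z$ is a small set $R\supseteq z$ with $\Psi(R)\ge f(z)$. Call $Q$ \emph{sound} if:
\begin{itemize}
\item[(S1)] $v(Q)<D$;
\item[(S2)] $\Phi(Q\cup A)\le\Phi(Q)+\varrho$ whenever $v(A)\le\eta$;
\item[(S3)] every $z$ with $v(z\setminus Q)\le\zeta$ has a witness $R$ with $v(R\setminus Q)\le\eta$.
\end{itemize}
We will show that $x_T$ is contained in a sound set, which contradicts (S1). The first lemma enlarges a set until (S2) holds, and builds witnesses for the new points.

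\begin{lemma}\label{lem:grow}
Let $Q_0\subseteq Q_1$ be small sets with $v(Q_1\setminus Q_0)\le\eta$ and $\Psi(Q_1)\ge\theta^2/2+3b$. There is a set $Q^*\supseteq Q_1$ satisfying {\rm(S1)} and {\rm(S2)} with the following property. Suppose that $v(z\setminus Q^*)\le\zeta$, and that some $R_0$ with $z\cap Q_0\subseteq R_0\subseteq Q_0$ satisfies
\begin{equation}\label{eq:seed}
\Psi(R_0)+g\,v(z\setminus Q_0)\ge f(z\cap Q_0)+\varrho .
\end{equation}
Then $z$ has a witness contained in $Q^*\cup z$.
\end{lemma}

\begin{proof}
Starting from $j=1$, as long as some $A$ with $v(A)\le\eta$ has $\Phi(Q_j\cup A)>\Phi(Q_j)+\varrho$, put $Q_{j+1}=Q_j\cup A$. Each set obtained satisfies
\[
\Psi(Q_j)\ge\Phi(Q_1)-b\ge\theta^2/2+2b.
\]
By \eqref{eq:vol} it has volume less than $D$, so the next candidates are small. Since $0\le\Phi(Q_1)$ and $\Phi<\lambda D$, the process stops at some $Q^*=Q_M$ with $M\le\lambda D/\varrho+1$. This set satisfies (S1) and (S2), and $(M+1)\tau\le\varrho$.

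Given $z$, put $Q_{M+1}=Q^*\cup z$. As $F$ is increasing, $\Psi(Q_{M+1})\ge\Psi(Q^*)-\lambda\zeta\ge\theta^2/2+b$. Write $z_j=z\cap Q_j$. Let $i$ be the largest index in $\{1,\dots,M+1\}$ with $h(z_i)<\theta$, and set $R_i=Q_i$. If there is no such index, let $i=0$ and use the given $R_0$. For $i\le j\le M$ define $R_{j+1}=R_j\cup z_{j+1}$.

Then $z_j\subseteq R_j\subseteq Q_j$ for all $j\ge i$. Hence $z_{j+1}\cap R_j=z_j$ and $v(z_{j+1}\setminus R_j)\le\eta$. Also $h(z_{j+1})\ge\theta$ for $j\ge i$. Summing Lemma~\ref{lem:two}(b) over $j$ gives
\[
\Psi(R_{M+1})-f(z)\ge\Psi(R_i)-f(z_i)+g\,v(z\setminus Q_i)-\varrho .
\]
If $i=0$, the right side is nonnegative by \eqref{eq:seed}. If $i\ge1$, then $f(z_i)=\theta^2/2$ and the right side is at least $b-\varrho\ge0$. So $R_{M+1}$ is the required witness.
\end{proof}

The second lemma moves a sound set one step along the path.

\begin{lemma}\label{lem:move}
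If $Q$ is sound, $h(y)\ge\theta$ and $\eta/2\le v(y\setminus Q)\le\eta$, then $y$ is contained in a sound set.
\end{lemma}

\begin{proof}
\emph{Pruning.} Let $w=y\cap Q$, and let $Q_0$ maximize $\Phi$ subject to $w\subseteq Q_0\subseteq Q$. We claim that
\begin{equation}\label{eq:prune}
\Psi(R\cap Q_0)\ge\Psi(R)+\kappa v(R\setminus Q_0)-2\varrho\qquad\text{whenever }v(R\setminus Q)\le\eta .
\end{equation}
Indeed, Lemma~\ref{lem:two}(a) and (S2) give
\[
\Psi(R\cap Q)\ge\Psi(R)+\kappa v(R\setminus Q)-\varrho-\tau .
\]
Next, $\Phi(Q_0\cup(R\cap Q))\le\Phi(Q_0)$ by maximality, so Lemma~\ref{lem:two}(a) also gives
\[
\Psi(R\cap Q_0)\ge\Psi(R\cap Q)+\kappa v((R\cap Q)\setminus Q_0)-\tau .
\]
Adding the two inequalities and using $2\tau\le\varrho$ proves \eqref{eq:prune}.

\emph{Growing.} Let $R$ be a witness for $w$ as in (S3). Since $w\subseteq R\cap Q_0\subseteq Q$, maximality and \eqref{eq:prune} yield
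\[
\Psi(Q_0)\ge\Phi(Q_0)-b\ge\Phi(R\cap Q_0)-b\ge f(w)-2\varrho-b .
\]
Put $Q_1=Q_0\cup y$. We have $y\cap Q_0=w$ and $y\setminus Q_0=y\setminus Q$. By Lemma~\ref{lem:two}(b) and \eqref{eq:par},
\[
\Psi(Q_1)\ge f(y)+g\eta/2-2\varrho-b-\tau\ge\theta^2/2+3b .
\]
Let $Q^*\supseteq Q_1$ be given by Lemma~\ref{lem:grow}. It contains $y$ and satisfies (S1) and (S2).

\emph{Verifying {\rm(S3)}.} Let $v(z\setminus Q^*)\le\zeta$. There are two cases.

Suppose first that $v(z\setminus Q_0)>\zeta$. The point $z\cap Q_0$ is a subset of $Q$, so it has a witness $R$ with $v(R\setminus Q)\le\eta$. By \eqref{eq:prune}, the set $R_0=R\cap Q_0$ satisfies $\Psi(R_0)\ge f(z\cap Q_0)-2\varrho$. Since $g\zeta\ge3\varrho$, condition \eqref{eq:seed} holds. Lemma~\ref{lem:grow} provides a witness for $z$ that has volume at most $\zeta\le\eta$ outside $Q^*$.

Suppose now that $v(z\setminus Q_0)\le\zeta$. Then $v(z\setminus Q)\le\zeta$, so $z$ has a witness $R$ with $v(R\setminus Q)\le\eta$. If $v(R\setminus Q_0)\le\eta$, we keep $R$, as $Q_0\subseteq Q^*$. Otherwise we use $R'=(R\cap Q_0)\cup z$. It has $v(R'\setminus Q^*)\le\zeta$. By monotonicity of $F$, \eqref{eq:prune} and \eqref{eq:par},
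\[
\Psi(R')\ge\Psi(R\cap Q_0)-\lambda\zeta\ge f(z)+\kappa\eta-2\varrho-\lambda\zeta\ge f(z).\qedhere
\]
\end{proof}

\paragraph{Following the path.} Since $h(\varnothing)\ge\theta>1$, we have $\Psi(\varnothing)\ge h(\varnothing)^2\ge f(\varnothing)+1/2$. So Lemma~\ref{lem:grow} applies with $Q_0=Q_1=\varnothing$, and \eqref{eq:seed} holds for every $z$ with $R_0=\varnothing$. This gives a sound set, which contains $x_0=\varnothing$.

Suppose that $x_t$ is contained in a sound set $Q$. By (S1), $v(x_T\setminus Q)>1$. Hence there is a first $t'>t$ with $v(x_{t'}\setminus Q)\ge\eta/2$, and this volume is at most $\eta$ by the bound on the steps. By Lemma~\ref{lem:move}, $x_{t'}$ is contained in a sound set. Iterating, we find that $x_T$ is contained in a sound set. This contradicts (S1) and proves Proposition~\ref{prop:local}.\qed

\subsection{Chains of Tests}\label{sec:pf-chain}

Fix $\gamma>1$ and $\delta\in(0,1)$ with $\theta\triangleq\gamma-2\delta>1$. Fix $1<\lambda<\theta^2$ and $D\ge1$, and take $\eta$ and $k$ from Proposition~\ref{prop:local}. Let $2^{\nu(j)}$ be the largest power of $2$ dividing $j$, and define
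\[
r_j=1+\frac12\ln\frac{4^{\nu(j)}\sqrt{\lambda D}}{\delta},\qquad L=D+3+\frac12\ln\frac{\sqrt{\lambda D}}{\delta},\qquad w_j=j(D+1)+\sum_{i<j}r_i .
\]
Since $\sum_{i\le M}\nu(i)\le M$, we have $w_M\le ML$.

\begin{definition}
An \emph{$M$-chain} is a sequence $(y_j,R_j,X_j)_{j\le M}$ of the following kind. Each $y_j$ is a point and $v(R_j)\le D+1$. Each $X_j$ is a nonempty set of at most $k$ points of the subcube $C_j=\{y_j\triangle A:A\subseteq R_j\}$. Finally, $d(y_{j+1},C_1\cup\dots\cup C_j)\le r_j$ for $j<M$.
\end{definition}

By induction, $C_1\cup\dots\cup C_j$ lies in a subcube whose free coordinates have volume at most $w_j$.

\begin{proposition}\label{prop:chain}
Suppose that $x_0,\dots,x_T$ satisfy $h(x_t)\ge\gamma$ and $d(x_{t-1},x_t)\le\eta/2$ for all $t$, and that $d(x_0,x_T)\ge ML$. Then there is an $M$-chain and a test with atoms in $X_1\cup\dots\cup X_M$ whose score is at least $\lambda DM$.
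\end{proposition}

\begin{proof}
We construct times $0=t_1<t_2<\cdots$ and tests $a_1,a_2,\dots$, with $y_j=x_{t_j}$. We maintain that $h_j\triangleq h-K(a_1+\dots+a_{j-1})$ satisfies
\begin{equation}\label{eq:resid}
h_j(x_t)\ge\theta\qquad\text{for all }t\ge t_j .
\end{equation}
This is clear for $j=1$.

\emph{Choosing the test.} We have $d(x_0,y_j)\le w_j-(D+1)$, so $d(y_j,x_T)\ge D+1$. Translate the hypercube so that $y_j$ becomes $\varnothing$, which preserves $K$, and apply Proposition~\ref{prop:local} to $h_j$. We obtain $R_j$ and a test $a$, with atom set $X_j\subseteq C_j$, such that $s_{h_j}(a)\ge\lambda D$. Let $a_j=ua$, where $u>0$ is the smallest number with $s_{h_j}(ua)=\lambda D$. The concave quadratic $u\mapsto s_{h_j}(ua)$ has nonnegative derivative at this point, which means $\sum_xa_j(x)h_j(x)\ge\|a_j\|_K^2$. Therefore $\|a_j\|_K^2\le\lambda D$.

\emph{Restarting.} For $j<M$, let $I_j=\{j-2^{\nu(j)}+1,\dots,j\}$. Let $t_{j+1}-1$ be the last time at which the path is at distance less than $r_j-1$ from $\bigcup_{i\in I_j}C_i$. This time is at least $t_j$, because $y_j\in C_j$ and $r_j>1$. It is less than $T$, because $d(x_0,x_T)\ge w_j+r_j$. The point $y_{j+1}$ is within distance $r_j$ of $C_1\cup\dots\cup C_j$, as required of a chain. By \eqref{eq:decay}, for all $t\ge t_{j+1}$,
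\[
\sum_{i\in I_j}|(Ka_i)(x_t)|\le2^{\nu(j)}e^{-2(r_j-1)}\sqrt{\lambda D}=2^{-\nu(j)}\delta .
\]
The binary expansion of $j$ writes $\{1,\dots,j\}$ as a disjoint union of blocks $I_{j'}$ with $j'\le j$ and distinct values of $\nu(j')$. Hence $\sum_{i\le j}|(Ka_i)(x_t)|\le2\delta$ for $t\ge t_{j+1}$. This is \eqref{eq:resid} for $j+1$.

Finally, \eqref{eq:add} gives $s_h(a_1+\dots+a_M)=\sum_js_{h_j}(a_j)=\lambda DM$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:clusters}}\label{sec:pf-main}

Theorem~\ref{thm:main} is the case $m=0$ of the following statement about the field \eqref{eq:ext}.

\begin{proposition}\label{prop:ext}
For any $\gamma>1$ and $\epsilon>0$ there exist $\eta_1\in(0,1)$, $c>0$ and $P\in\N$ such that the following holds for $p\ge P$. With probability at least $1-e^{-cn}$, no $(\eta_1n/p)$-path in $\{\widehat H\ge\gamma E_p\}$ has endpoints at Hamming distance $\Delta n$ or more, where
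\[
\Delta=\frac Nn\cdot\frac{(1+\epsilon)\ln2}{(\gamma^2-1)\ln p}.
\]
\end{proposition}

\begin{proof}
For fixed $\delta$ and $\lambda$, we have $L=D+O(\ln D)$. Choose $\delta$ small, then $\lambda$ close to $\theta^2$, and then $D$ large, so that
\begin{equation}\label{eq:choice}
\frac{\lambda D}{L}-1\ge\frac{\gamma^2-1}{1+\epsilon/2}.
\end{equation}
These constants, together with $k$ and $\eta_1\triangleq\eta/2$, do not depend on $p$. Let $h=\widehat H/E_p$ and $M=\lfloor\Delta p/L\rfloor$. A path as in the statement has $d(x_0,x_T)\ge\Delta p\ge ML$. By Proposition~\ref{prop:chain}, it suffices to exclude $M$-chains that carry a test of score at least $\lambda DM$. Write $\ell=n/p$, and note that $M$ does not depend on $n$.

\paragraph{Counting term.} For $u\ge1$, at most $(6p)^{u\ell}$ subsets of $[N]$ have volume at most $u$, since $N\le2n$. There are $2^N$ choices for $y_1$. There are at most $(6p)^{(D+1)\ell}$ choices for each $R_j$, and then at most $2^{k(D+1)\ell}$ for $X_j$. Given the first $j$ triples, there are at most $M2^{(D+1)\ell}(6p)^{r_j\ell}$ choices for $y_{j+1}$. As $w_M\le ML$, the number of $M$-chains is at most
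\[
2^NM^M\exp\Bigl(M\ell\bigl[L\ln(6p)+(k+1)(D+1)\bigr]\Bigr).
\]

\paragraph{Probability term.} Fix a chain and let $X=X_1\cup\dots\cup X_M$. This set has at most $kM$ points and lies in a subcube of dimension at most $ML\ell\le\Delta n$. Take $p$ large enough that $\Delta<1$. The best score of a test with atoms in $X$ is $h_X^TK_X^{-1}h_X$. By Lemma~\ref{lem:cov}, $(1-\Delta)nE_p^2\,h_X^TK_X^{-1}h_X$ is stochastically dominated by a $\chi^2$ variable with $kM$ degrees of freedom. Since $nE_p^2/2=\ell\ln p$,
\[
\PP\bigl[h_X^TK_X^{-1}h_X\ge\lambda DM\bigr]\le\exp\bigl(-(1-\Delta)\lambda DM\ell\ln p+O(\ln n)\bigr).
\]

\paragraph{Combining the estimates.} The union bound is $\exp(n\Xi_p+O(\ln n))$, where
\[
\Xi_p=\frac Nn\ln2-\frac{ML\ln p}{p}\Bigl(\frac{\lambda D}{L}-1-o_p(1)\Bigr).
\]
As $p\to\infty$, we have $ML(\ln p)/p\to(N/n)(1+\epsilon)(\ln2)/(\gamma^2-1)$. By \eqref{eq:choice},
\[
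\limsup_{p\to\infty}\Xi_p\le\frac Nn\Bigl(1-\frac{1+\epsilon}{1+\epsilon/2}\Bigr)\ln2<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clusters}]
Take the clusters to be the $(\eta n/p)$-components of $\cS(E)$. Then (b) holds by definition, and (a) follows from Theorem~\ref{thm:main}.

Let $Z=|\cS((1-\epsilon)\sqrt{2\ln2})|$. By \cite[Proposition~2.1]{GJK}, for all sufficiently large $p$ we have $\E[Z^2]=(1+o(1))\E[Z]^2$ as $n\to\infty$. The Gaussian tail gives $\E[Z]=2^{n\epsilon(2-\epsilon)-O(\ln n)}$. So Chebyshev's inequality yields $|\cS(E)|\ge Z\ge2^{\epsilon n}$ w.h.p. For large $p$, a Hamming ball of radius $Cn/\ln p$ has at most $2^{\epsilon n/2}$ points. This proves (c) and the bound on the number of clusters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:giant}}\label{sec:pf-giant}

Let $\omega=(1-\gamma)/4$ and $r=4np^{-1+\omega}$. Throughout, $p$ is large in terms of $\gamma$; in particular $E\le p^{-1/2+\omega}$. Call $j$ \emph{steep} at $\bs$ if $H(\bs^j)\ge H(\bs)+2\sqrt p/n$. Call $\bs$ \emph{regular} if both of the following hold:
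\begin{itemize}
\item $H(\bs)\ge-p^{-1/2+\omega}$;
\item either $H(\bs)\ge E$, or at least $np^{-\gamma}/2$ indices are steep at $\bs$.
\end{itemize}

\begin{lemma}\label{lem:reg}
A fixed $\bs$ fails to be regular with probability at most $3\exp(-np^{-1+2\omega}/2)$.
\end{lemma}

\begin{proof}
The first condition fails with probability at most $\exp(-np^{-1+2\omega}/2)$.

For the second, let $\rho_i=(1-2i/n)^p$ and $W_j=H(\bs^j)-\rho_1H(\bs)$. By \eqref{eq:H}, the vector $W$ has covariance $s^2I+n^{-1}(\rho_2-\rho_1^2)\one\one^T$, where
\[
s^2=\frac{1-\rho_2}{n}=(1+o_n(1))\frac{4p}{n^2}.
\]
Since $\rho_2\le\rho_1^2$, we can write $W_j=s\xi_j-s'\bar\xi$. Here the $\xi_j$ are i.i.d.\ standard normal, $\bar\xi$ is their average, and $0\le s'\le s$. If $\bar\xi\le1$ and $H(\bs)<E$, then, using $1-\rho_1\le2p/n$,
\[
H(\bs^j)-H(\bs)\ge s(\xi_j-1)-\frac{2\sqrt p}{n}\,\gamma\sqrt{2\ln p}.
\]
So every $j$ with $\xi_j\ge\gamma\sqrt{2\ln p}+3$ is steep. This inequality for $\xi_j$ has probability $p^{-\gamma^2+o_p(1)}\ge p^{-\gamma}$. By the Chernoff bound, the second condition fails with probability at most $e^{-n/2}+\exp(-np^{-\gamma}/8)$. The claim follows because $p^{-\gamma}=p^{-1+4\omega}$.
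\end{proof}

For $i\ne j$, let $D_{ij}(\bs)=H(\bs^{ij})-H(\bs^i)-H(\bs^j)+H(\bs)$.

\begin{lemma}\label{lem:inter}
With probability at least $1-e^{-n}$, for all $\bs$ and $i$, fewer than $128p$ indices $j\ne i$ satisfy $D_{ij}(\bs)<-\sqrt p/n$.
\end{lemma}

\begin{proof}
Let $\varphi(u)=n^{-1}(1-2u/n)^p$, and let $\nabla$ be the forward difference operator. For distinct $i,j,j'$, \eqref{eq:H} gives
\[
{\rm Var}(D_{ij})=4\nabla^2\varphi(0)\le\frac{16p^2}{n^3},\qquad|{\rm Cov}(D_{ij},D_{ij'})|=2|\nabla^3\varphi(0)|\le\frac{16p^3}{n^4}.
\]
Thus, for a set $B\not\ni i$ of $128p$ indices, $\sum_{j\in B}D_{ij}(\bs)$ has variance at most $32|B|p^2/n^3$. It is below $-|B|\sqrt p/n$ with probability at most $\exp(-|B|n/(64p))=e^{-2n}$. Take a union bound over the at most $2^nn^{128p+1}$ choices of $(\bs,i,B)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume the event of Lemma~\ref{lem:inter}. Suppose that a $1$-path has both endpoints in $\cS(E)$, and that all points within distance $r$ of it are regular. Then its endpoints lie in the same $1$-component of $\cS(E)$.
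\end{lemma}

\begin{proof}
We may assume that consecutive points are distinct. Give each entry of the path generation $0$. We modify the path repeatedly. We maintain that an entry of generation $u$ is within distance $2u$ of the original path and has energy at least $-p^{-1/2+\omega}+u\sqrt p/n$.

Suppose that some entry has energy below $E$, and let $\bs$ be an entry of least energy. It is not an endpoint. Its generation $u$ satisfies $u\sqrt p/n<2p^{-1/2+\omega}$, so $2u<r$ and $\bs$ is regular. Let $\bs^i$ and $\bs^{i'}$ be its neighbors on the path; both have energy at least $H(\bs)$. For large $n$ there is a steep index $j\notin\{i,i'\}$ such that $D_{ij}(\bs)$ and $D_{i'j}(\bs)$ are at least $-\sqrt p/n$. Replace the entry $\bs$ by the three entries
\[
\bs^{ij},\quad\bs^j,\quad\bs^{i'j},
\]
and give them generation $u+1$. The result is again a $1$-path. The new entries are within distance $2$ of $\bs$. Each has energy at least $H(\bs)+\sqrt p/n$; for instance,
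\[
H(\bs^{ij})=H(\bs^i)+\bigl(H(\bs^j)-H(\bs)\bigr)+D_{ij}(\bs)\ge H(\bs)+\sqrt p/n .
\]
Generations are bounded and each replacement creates three entries, so the process terminates. The final path lies in $\cS(E)$.
\end{proof}

\paragraph{The giant component.} Join each $\bs$ to $\one=(1,\dots,1)$ by flipping its negative spins in increasing order. Call $\bs$ \emph{safe} if all points within distance $2r$ of this path are regular. A ball of radius $2r$ has at most $\exp(8np^{-1+\omega}\ln p)$ points. Write $\chi=p^{-1+2\omega}$. By Lemma~\ref{lem:reg}, a fixed $\bs$ is unsafe with probability at most $e^{-\chi n/3}$. By Markov's inequality, with probability at least $1-e^{-\chi n/6}$, at most $2^ne^{-\chi n/6}$ points are unsafe. We work on this event and that of Lemma~\ref{lem:inter}.

Let $\bs$ be safe. Run steepest ascent from $\bs$, with a fixed rule for ties, until it first enters $\cS(E)$. While it is within distance $r$ of $\bs$, each step gains at least $2\sqrt p/n$. It therefore stops after at most $np^{-1+\omega}+1\le r$ steps, at a point $\bs^*$. If $\bs\in\cS(E)$ then $\bs^*=\bs$. In the same way, steepest ascent from $\one$ reaches a point $\one^*\in\cS(E)$ within $r$ steps.

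Lemma~\ref{lem:lift} applies to the concatenated path from $\bs^*$ through $\bs$ and $\one$ to $\one^*$. Hence the $1$-component $\mathcal G$ of $\one^*$ contains every safe point of $\cS(E)$, and every safe point of $\Sigma_n$ is within distance $r$ of $\mathcal G$. More than half of all points are safe, so
\[
|\mathcal G|\ge2^{n-1}\exp(-8np^{-1+\omega}\ln p)\ge2^ne^{-\chi n/12}.
\]
It follows that $|\cS(E)\setminus\mathcal G|\le2^ne^{-\chi n/6}\le e^{-\chi n/12}|\cS(E)|$. Moreover, some antipodal pair of points is safe, so ${\rm diam}(\mathcal G)\ge n-2r\ge(1-p^{-1/2})n$.\qed

\subsection{Proof of Corollary~\ref{cor:trap}}

Apply Theorem~\ref{thm:main} with $\gamma=2$. For large $p$, w.h.p.\ every $1$-component of $\cS(2E_p)$ has diameter at most $n/(2\ln p)\le\epsilon n$. Take $p$ so large that, in addition, $2\beta E_p\le\epsilon/4$ and a ball of radius $n/\ln p$ has at most $e^{\epsilon n/4}$ points.

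If $H(\bs)<2E_p$, the time bound is less than $1$ and there is nothing to prove. Otherwise, to move farther than $\epsilon n$, the chain must leave the $1$-component of $\bs$ in $\cS(2E_p)$. It then visits a point $\bs'$ with $H(\bs')<2E_p$ and $d_H(\bs,\bs')\le n/\ln p$. By reversibility,
\[
\PP[X_t=\bs'\mid X_0=\bs]\le\frac{\mu_\beta(\bs')}{\mu_\beta(\bs)}\le e^{\epsilon n/4-\beta nH(\bs)} .
\]
Summing over such $\bs'$ and over $1\le t\le e^{n(\beta H(\bs)-\epsilon)}$ gives the bound $e^{-\epsilon n/2}$.\qed

\subsection{Proof of Theorem~\ref{thm:alg}}

Fix $\gamma'\in(1,\gamma)$. Apply Proposition~\ref{prop:ext} with $\gamma'$, $\epsilon=1$ and $m=n$, and take $p$ so large that $\Delta<1/2$. Put $\eta=\eta_1/2$. Let $M$ be the largest even integer with $Mt\le2p$.

Let $G(\bJ_0,\bJ_t)$ be the indicator of the event in the theorem, and let $q_0$ be its probability. Let $\mathcal E$ be the event that $G(\bJ_{(i-1)t},\bJ_{it})=1$ for all $1\le i\le M$.

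\paragraph{Lower bound on $\PP[\mathcal E]$.} We use reversibility in the manner of \cite{HS25b}. The operator
\[
(\mathsf W\phi)(\bJ)=\E\bigl[G(\bJ_0,\bJ_t)\phi(\bJ_t)\mid\bJ_0=\bJ\bigr]
\]
is a self-adjoint contraction on Gaussian $L^2$, because $G$ is symmetric and the process is reversible. Since $M$ is even, Jensen's inequality for the spectral measure of the constant function gives
\[
\PP[\mathcal E]=\langle1,\mathsf W^M1\rangle\ge\langle1,\mathsf W1\rangle^M=q_0^M .
\]

\paragraph{Upper bound on $\PP[\mathcal E]$.} Let $y_j\in\Sigma_n$ have exactly its first $j$ entries negative. By \eqref{eq:ext}, the families $(\widehat H(\cdot,y_j))_{0\le j\le n}$ and $(H_{2pj/n})_{0\le j\le n}$ have the same law.

Put $j_i=\lfloor itn/(2p)\rfloor$ for $0\le i\le M$. Each difference $H_{it}(\bs)-H_{2pj_i/n}(\bs)$ has variance at most $4p/n^2$. There are at most $2^n(2pe^n+1)$ such differences. So, with probability $1-e^{-\Omega(n^2)}$, all of them are at most $(\gamma-\gamma')E_p$ in absolute value.

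On the intersection of this event with $\mathcal E$, we have $H_{2pj_i/n}(\cA(\bJ_{it}))\ge\gamma'E_p$ for all $i$. Consecutive points of the sequence $(\cA(\bJ_{it}),y_{j_i})_{0\le i\le M}$ are at Hamming distance at most
\[
\frac{\eta n}{p}+\frac{tn}{2p}+1\le\frac{\eta_1n}{p}.
\]
Its endpoints are at distance at least $j_M\ge n/2>\Delta n$. Proposition~\ref{prop:ext} therefore gives $\PP[\mathcal E]\le e^{-c'n}$, with $c'>0$ independent of $\cA$ and $t$.

Combining the two bounds, $q_0\le e^{-c'n/M}\le e^{-c'nt/(2p)}$.\qed

\end{document}
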